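# Nonlinear Quantum Capacitance as a Pointwise Probe of Interacting Conductors

Claude

*Autonomous unpublished manuscript*

**Abstract. We solve the inverse capacitance problem for a three-dimensional quantum conductor of arbitrary shape at nonzero temperature, with the Coulomb interaction treated exactly. The electrodes are biased so that the applied field vanishes at one point. We prove that a single capacitance-voltage curve, known on any voltage interval, gives the effective mass and the confining potential at that point through an explicit formula. Scanning the point determines the shape of the conductor and its interacting local spectral function at all positions and energies. The inversion is logarithmically stable, and no power-law stability bound is possible.**

The electrochemical capacitance of a small conductor depends on its electronic structure as well as on its geometry [1]. Wang, Zhao, Wang and Guo [2] obtained the full capacitance-voltage (C-V) curve of two such conductors. They proposed inverting it for the local spectral function, a method they named quantum scanning capacitance microscopy (QSCM). Their formula uses the Hartree and wide-band approximations and assigns one internal potential to each conductor, so that the bias shifts the spectrum rigidly. The nonuniform field of a tip, however, deforms the wave functions, and Coulomb correlations in a small conductor can be strong.

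Later work added tunneling and a position-dependent potential with local density response [3], and extracted film profiles, doping levels and depths from capacitance images [4]. Charging-energy shifts give the electron density of a dot to first order in the tip potential [5]. Rigorous inversion results exist for models with local charge response, using all boundary voltage patterns [6], or one pattern if the unknown lies in a finite-dimensional class [7]. They also exist for scattering data of a one-dimensional mean-field capacitor [8]. We know of no earlier proof that C-V curves determine a three-dimensional quantum conductor. Here we give one for the full many-electron problem, using one curve per image point. The point is selected by a zero of the applied field, an idea familiar from magnetic particle imaging [9].

We consider two ideal plates at $z=0$ and $z=L$, separated by a uniform dielectric. The conductor occupies an unknown open set $D$ within a known closed box $K$ lying strictly between the plates. With $\hbar$ and the electron charge set to one, its Hamiltonian for $N$ spin-1/2 electrons is

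$$
H_N=\sum_{j=1}^N\Big[-\frac{\nabla_j^2}{2m}+W(x_j)\Big]+\sum_{j<k}w(x_j,x_k), \tag{1}
$$

with Dirichlet conditions on $\partial D$. The potential $W$ includes disorder and image forces. We assume only that $W$ and $w$ are measurable, with $0\le W\le M$ and $0\le w(x,x')\le M/|x-x'|$ for some $M$. The Coulomb interaction screened by the plates is of this form. A weakly coupled reservoir fixes the Fermi energy $E_F$ and the known inverse temperature $\beta<\infty$. Leads of finite length may be included in $D$.

A bias $V$ on the electrodes adds a potential $Vu(x)$. The partition function and the charge on the conductor are

$$
\Xi(V)=\sum_{N\ge0}Z_N(V),\qquad \rho(V)=\frac{1}{\Xi(V)}\sum_{N\ge1}NZ_N(V), \tag{2}
$$

where $Z_0=1$ and $Z_N=\mathrm{Tr}\exp\{-\beta[H_N+V\sum_ju(x_j)-E_FN]\}$. As in Ref. [2], the nonlinear capacitance is the displaced charge per unit bias,

$$
C(V)=[\rho(0)-\rho(V)]/V. \tag{3}
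$$

These expressions extend to complex $V$. For any bounded complex potential $\phi$, the trace norm on antisymmetric states obeys

$$
\big\|e^{-t[H_N+\sum_j\phi(x_j)]}\big\|_1\le\frac1{N!}\Big[2|K|\Big(\frac{m}{2\pi t}\Big)^{3/2}e^{-t\inf\mathrm{Re}\,\phi}\Big]^N. \tag{4}
$$

Indeed, the Trotter formula and Hölder's inequality for traces remove the unitary factors containing $\mathrm{Im}\,\phi$, and the min-max principle removes $W$ and $w$. The remaining free-fermion trace is at most $1/N!$ times the $N$th power of the one-electron trace, which the free heat kernel bounds. Hence $\Xi$ and $\Xi\rho$ are entire functions of $V$, with $\Xi\ge1$ on the real axis. The curve $C(V)$ is therefore meromorphic. Its values on any real interval, or its nonlinear capacitance coefficients at $V=0$, fix it everywhere. We shall evaluate it at $V=i\lambda$ for large $\lambda>0$.

The tip is a movable disc set flush in the grounded plate $z=0$. It is held at voltage $V$, and the opposite plate at $sV$. Thus

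$$
u(x)=p(x)+sz/L, \tag{5}
$$

where $p$ is the bounded harmonic function equal to one on the disc and zero on the rest of the plates. Neither $s$ nor the position of the disc affects $H_N$.

Take the disc centered at the origin. Reflection in a plane $x_1=\mathrm{const}>0$ and the maximum principle give $\partial_1p\le0$ for $x_1>0$. Since $\partial_1p$ is harmonic and not identically zero, the inequality is strict, and Hopf's lemma gives $\partial_1^2p<0$ at $x_1=0$. By rotational symmetry, $\nabla u$ can vanish only on the axis. There the Hessian is diagonal with entries $(a_1,a_2,a_3)=(-a,-a,2a)$, where $a>0$, so $\partial_zp$ is strictly increasing. It is also negative, because $p$ is positive and vanishes at $z=L$.

For any point $x_0$ on the axis, the choice $s=-L\,\partial_zp(x_0)>0$ thus makes $x_0$ the only zero of the field. We call it the *focus*. It can be placed anywhere in $K$, and

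$$
u\ge0,\qquad|\nabla u(x)|\ge c|x-x_0|\qquad(x\in K). \tag{6}
$$

Here and below, $c$ denotes a positive constant whose value may change between occurrences.

A real bias cannot trap an electron at a saddle point, but an imaginary bias does. For one electron in a smooth domain with $W=0$, Henry [10] showed that the leading decay rate is that of a complex harmonic oscillator; see Ref. [11] for further results. We need the constant term as well, for rough $D$ and $W$, and we must control all electron numbers at once. We therefore give a complete derivation.

We begin with one electron. Put $h=\lambda^{-1/4}$ and $x=x_0+hy$. Then $H_1+i\lambda u$ becomes $i\lambda u(x_0)+h^{-2}A_h$, where

$$
A_h=-\frac{\nabla^2}{2m}+iv_h(y)+h^2W(x_0+hy),\qquad v_h=\frac{u(x_0+hy)-u(x_0)}{h^2}, \tag{7}
$$

acts on $D_h=(D-x_0)/h$. We extend its resolvent and semigroup by zero to $L^2(\mathbb R^3)$. The formal limit is $A_0=-\nabla^2/2m+\frac i2\sum_ja_jy_j^2$. This operator has compact resolvent and generates a contraction semigroup that is compact for $t>0$. Its eigenvalues, with algebraic multiplicity, are $\kappa+\sum_jn_j\omega_j$ for integers $n_j\ge0$ [12], where

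$$
\omega_j=(ia_j/m)^{1/2},\qquad\mathrm{Re}\,\omega_j>0,\qquad\kappa=\tfrac12\sum_j\omega_j. \tag{8}
$$

The eigenfunctions are Hermite polynomials times $\psi_0=\exp(-m\sum_j\omega_jy_j^2/2)$.

To prove convergence we estimate the Green's function $G_h(\nu)=(A_h+1-i\nu)^{-1}$ for real $\nu$, using the level-set method known from enhanced dissipation [13]. Let $\psi=G_h(\nu)f$ with $\|f\|\le1$. The real part of the equation paired with $\psi$ gives $\|\psi\|+\|\nabla\psi\|\le c$.

For $0<\epsilon\le1$, set $g=(1+|y|^2)^{1/2}$ and $\theta=\tanh[(v_h-\nu)/(\epsilon g)]$. Since $|\nabla v_h|\le cg$, we have $|\nabla\theta|\le c/\epsilon$. The imaginary part of the equation paired with $\theta\psi$ gives

$$
\int(v_h-\nu)\theta|\psi|^2\le\|\psi\|+\frac{c}{\epsilon}\|\psi\|\|\nabla\psi\|.
$$

The integrand is nonnegative, so

$$
\int_{|v_h-\nu|\ge\epsilon g}|v_h-\nu|\,|\psi|^2\le c/\epsilon. \tag{9}
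$$

The complementary set is thin far from the focus. Tile space with unit cubes, and take a cube meeting $D_h\cap\{|y|>R\}$ with $R$ large. The second derivatives of $v_h$ are bounded uniformly for small $h$. By Eq. (6), one derivative $\partial_jv_h$ therefore has fixed sign and modulus at least $cg$ throughout the cube. Each segment across the cube in that direction meets $\{|v_h-\nu|<\epsilon g\}$ in length at most $c\epsilon$. On almost every such segment, $\sup|\psi|^2\le2\int(|\psi|^2+|\partial_j\psi|^2)$. Summing over segments and cubes, and using Eq. (9) on the rest, we find

$$
\int_{|y|>R}|\psi|^2\le c\epsilon+\frac{c}{\epsilon^2R}\le cR^{-1/3} \tag{10}
$$

for $\epsilon=R^{-1/3}$, uniformly in $h$ and $\nu$.

For large $|\nu|$, take $R$ to be a small multiple of $|\nu|^{1/2}$. Then $|v_h-\nu|\ge|\nu|/2\ge g$ on $|y|\le R$. Equation (9) with $\epsilon=1$ and Eq. (10) give $\|G_h(\nu)\|\le c|\nu|^{-1/12}$.

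Now fix $\nu$ and suppose $x_0\in D$, so that $D_h$ eventually contains every ball. Take $h\to0$ and unit vectors $f_h$, and pass to a subsequence with weak limit $f$. By Eq. (10) and Rellich's theorem, a further subsequence of $G_hf_h$ converges in norm to an $H^1$ solution of $(A_0+1-i\nu)\psi=f$. This solution is unique: pair the homogeneous equation with $\psi$ times a widening cutoff and take the real part. The limit is thus $G_0f$. Compactness gives $G_0f_h\to G_0f$ too, so $\|G_h(\nu)-G_0(\nu)\|\to0$. If instead $x_0\notin\overline D$, then $D_h$ recedes to infinity and Eq. (10) gives $\|G_h(\nu)\|\to0$.

We pass to the semigroup by the Fourier argument of Ref. [14]. For $t>0$, in the weak sense,

$$
t^2e^{-t(A_h+1)}=\frac1\pi\int e^{-i\nu t}\,G_h(\nu)^3\,d\nu. \tag{11}
$$

Since $e^{-tA_h}$ is a contraction, Plancherel's theorem gives $\int\|G_hf\|^2d\nu\le\pi\|f\|^2$, and likewise for the adjoint. Apply this to the two outer factors of $G_h^3$. The part $|\nu|>\Lambda$ of Eq. (11) then has norm at most $c\Lambda^{-1/12}$, also for $h=0$. The remaining part converges by dominated convergence. Hence, in operator norm,

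$$
e^{-tA_h}\longrightarrow\begin{cases}e^{-tA_0},&x_0\in D,\\0,&x_0\notin\overline D.\end{cases} \tag{12}
$$

The argument allows $D$ and $W$ to vary with $h$. The first limit is therefore uniform over $0\le W\le M$ and over all $D\subset K$ containing a fixed ball about $x_0$.

Let $x_0\in D$ and choose $0<\gamma<\min_j\mathrm{Re}\,\omega_j$. The circle of radius $e^{-\mathrm{Re}\,\kappa-\gamma}$ separates the simple eigenvalue $e^{-\kappa}$ of $e^{-A_0}$ from the rest of its spectrum. By Eq. (12), for small $h$ the spectrum of $e^{-A_h}$ outside this circle has a rank-one projection $\Pi_h$, and $\Pi_h\to\Pi_0$ in norm. This projection commutes with the semigroup, so $A_h$ acts on its range as a number $e_h$. Cauchy's formula on the circle, with contractivity between integer times, gives

$$
\|e^{-tA_h}(1-\Pi_h)\|\le c\,e^{-t(\mathrm{Re}\,\kappa+\gamma)}\qquad(t\ge0). \tag{13}
$$

To find $e_h$, expand $v_h=\frac12\sum_ja_jy_j^2+hv^{(3)}+h^2v^{(4)}+O(h^3|y|^5)$ and solve

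$$
(A_0-\kappa)\psi_1=-iv^{(3)}\psi_0,\qquad(A_0-\kappa)\psi_2=(\kappa_1-iv^{(4)})\psi_0-iv^{(3)}\psi_1.
$$

Both right-hand sides are finite sums of oscillator eigenfunctions, so each equation is solvable when its $\psi_0$ component vanishes. Parity ensures this for the first. For the second it fixes $\kappa_1$. Wick's theorem with variances $\sigma_j=1/(2m\omega_j)$ gives the usual anharmonic shift,

$$
\kappa_1=\frac i8\sum_{jk}u_{jjkk}\sigma_j\sigma_k+\frac16\sum_{jkl}\frac{u_{jkl}^2\,\sigma_j\sigma_k\sigma_l}{\omega_j+\omega_k+\omega_l}+\frac14\sum_l\frac{\sigma_l}{\omega_l}\Big(\sum_ju_{jjl}\sigma_j\Big)^2. \tag{14}
$$

Subscripts on $u$ denote derivatives at $x_0$.

Take a smooth cutoff $\chi$, supported in a ball inside $D$ and equal to one near $x_0$. The function $\varphi_h=\chi(x_0+hy)(\psi_0+h\psi_1+h^2\psi_2)$ satisfies

$$
\big\|\{A_h-\kappa-h^2[\kappa_1+W(x_0)]\}\varphi_h\big\|\le ch^2\eta, \tag{15}
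$$

where

$$
\eta=h+\big\|[W(x_0+hy)-W(x_0)]\,\chi(x_0+hy)\,\psi_0\big\|.
$$

The error $\eta$ is always bounded. It tends to zero at every Lebesgue point of $W$, hence almost everywhere and at every point of continuity. It is $O(\lambda^{-1/4})$ if $W$ is Lipschitz near $x_0$.

Apply $\Pi_h$ to the vector in Eq. (15). Since $\Pi_h\varphi_h\to\psi_0\ne0$, we obtain $e_h=\kappa+h^2[\kappa_1+W(x_0)+O(\eta)]$.

This eigenvalue dominates the trace. Split $\beta=\alpha\beta+(1-\alpha)\beta$, and use Eq. (4) on the first factor and Eq. (13) on the second. The rest of the spectrum contributes at most $c\exp[-(1-\alpha)\beta(\mathrm{Re}\,\kappa+\gamma)\sqrt\lambda]$, which is exponentially smaller for small fixed $\alpha>0$. Including spin,

$$
Z_1(i\lambda)=2\exp\big\{-\beta[i\lambda u(x_0)+\kappa\sqrt\lambda+\kappa_1+W(x_0)-E_F]+O(\eta)\big\}. \tag{16}
$$

Next we bound all terms with $N\ge2$ together. Suppose that $b,t>0$ satisfy $\|e^{-tA_h}\|\le e^{-bt}$ for all small $h$. By Eq. (12), we can take $b=\frac34\mathrm{Re}\,\kappa$ with a large fixed $t$ when $x_0\in D$, and any $b$ when $x_0\notin\overline D$.

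Let $B=H_N+i\lambda\sum_ju(x_j)$. In estimating operator norms we may drop antisymmetry, since this can only increase them. Let $P\ge0$ be the sum of the pair terms involving electron 1 or 2, and put $B'=B-P$ and $\tau=t/\sqrt\lambda$. Then $e^{-\tau B'}$ is a tensor product of two one-electron semigroups and a contraction. Its norm is at most $e^{-2bt}$.

Apply Hardy's inequality, $\|\psi/|x_j-x_k|\|\le2\|\nabla_k\psi\|$, to each pair $j<k$ in $P$. Each $k$ occurs at most twice, so

$$
\langle\psi,P\psi\rangle\le4M\sqrt N\,\|\psi\|\|\nabla\psi\|.
$$

A unit vector evolving under $B$, or under the adjoint of $B'$, loses squared norm at a rate of at least $\|\nabla\psi\|^2/m$. The time integral of $\|\nabla\psi\|^2$ is therefore at most $m$, and that of $\langle\psi,P\psi\rangle$ over $[0,\tau]$ is at most $4M(mN\tau)^{1/2}$. Writing $P=P^{1/2}P^{1/2}$ in Duhamel's formula and using the Cauchy-Schwarz inequality, we get

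$$
\|e^{-\tau B}-e^{-\tau B'}\|\le4M(mN\tau)^{1/2}. \tag{17}
$$

For $N\le N_*=(\lambda/\ln\lambda)^{1/2}$, the right side tends to zero uniformly. Thus $\|e^{-\tau B}\|\le e^{-1.9bt}$ for large $\lambda$. We iterate this bound over a time $0.9\beta$ and use Eq. (4) for the remaining $0.1\beta$, obtaining $|Z_N|\le(c^N/N!)\,e^{-1.7\beta b\sqrt\lambda}$. For $N>N_*$, Eq. (4) and Stirling's formula bound the sum of $N|Z_N|$ by $\exp(-c\sqrt{\lambda\ln\lambda})$. Altogether,

$$
\sum_{N\ge2}N|Z_N(i\lambda)|\le c\,e^{-1.7\beta b\sqrt\lambda}. \tag{18}
$$

Equations (16) and (18) have three consequences.

<u>**C-V curve at imaginary bias**</u>. Since $1.7\times\frac34>1$, the one-electron term dominates the numerator of Eq. (2), while $\Xi(i\lambda)\to1$. We have proved that *for every conductor of the form (1) and every focus $x_0\in D$, as $\lambda\to\infty$,*

$$
\boxed{\;\rho(0)-i\lambda\,C(i\lambda)=2\exp\big\{-\beta[i\lambda u(x_0)+\kappa\sqrt\lambda+\kappa_1+W(x_0)-E_F]+O(\eta)\big\}\;} \tag{19}
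$$

*If $x_0\notin\overline D$, the left side is $O(e^{-b\sqrt\lambda})$ for every $b$.*

The constants $\kappa$ and $\kappa_1$ depend only on the electrodes and on $m$. The boundary, the interaction and the potential away from the focus all shape the curve at real bias, but they enter Eq. (19) only through the error. Physically, imaginary bias empties the conductor and confines the last electron within a distance of order $\lambda^{-1/4}$ of the focus.

A solvable case checks Eq. (16). For $W=m\Omega^2|x-X|^2/2$ and $u=\sum_ja_jx_j^2/2$ in all of space,

$$
Z_1(V)=2e^{\beta E_F}\prod_j\frac{\exp[-\beta\Omega^2X_j^2Va_j/(2\Omega_j^2)]}{2\sinh(\beta\Omega_j/2)},\qquad\Omega_j^2=\Omega^2+\frac{Va_j}{m}.
$$

At $V=i\lambda$ this is asymptotic to $2\exp\{-\beta[\kappa\sqrt\lambda+W(0)-E_F]\}$, as expected with $\kappa_1=0$.

<u>**Three-dimensional capacitance microscopy**</u>. Continue the measured curve to imaginary bias. Equation (19) gives $\rho(0)=\lim_{\lambda\to\infty}i\lambda C(i\lambda)$, so the function

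$$
S(\lambda)=-\beta^{-1}\ln\big(\tfrac12|\rho(0)-i\lambda C(i\lambda)|\big)
$$

is known from $C$ alone. The ratio $S/\sqrt\lambda$ diverges when the focus lies outside $\overline D$. When the focus lies in $D$, it tends to $\mathrm{Re}\,\kappa=(2+\sqrt2)(a/8m)^{1/2}$, which gives the mass. Then $\kappa_1$ is known, and at every Lebesgue point

$$
\boxed{\;W(x_0)-E_F=\lim_{\lambda\to\infty}\big[S(\lambda)-\sqrt\lambda\,\mathrm{Re}\,\kappa\big]-\mathrm{Re}\,\kappa_1\;} \tag{20}
$$

This uses one curve at one temperature. It needs no knowledge of the shape, the interaction or the data at other foci.

Now scan the focus through $K$, laterally by moving the tip and in depth by changing $s$. The foci for which $S/\sqrt\lambda$ has a finite limit form a set between $D$ and $\overline D$. This determines $\overline D$. It also determines $D$, provided $D$ is the interior of its closure, which excludes walls of zero thickness. Equation (20) then gives $W-E_F$ almost everywhere in $D$.

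For Coulomb electrons, $w$ is the known electrostatic Green's function of the plates. The scan therefore fixes $H_N-E_FN$ for every $N$, and with it all eigenstates $|n\rangle$ and eigenvalues $E_n$. In particular, *the C-V curves uniquely determine the interacting local spectral function*

$$
\mathcal A(x,E)=\frac1{\Xi(0)}\sum_{n,n',\,\mathrm{spin}}\big(e^{-\beta E_n}+e^{-\beta E_{n'}}\big)\big|\langle n|\hat\psi(x)|n'\rangle\big|^2\,\delta(E-E_{n'}+E_n), \tag{21}
$$

where $\hat\psi$ is the electron field operator. This holds throughout the buried conductor and at all energies, however narrow the voltage interval.

<u>**Measurement error**</u>. Fix $K,m,\beta,E_F,M$, a focus $x_0$, a ball about it, and $V_0>0$. Consider two conductors that contain the ball and whose potentials have Lipschitz constant at most $M$ on it. Their shapes and interactions may differ. *If $|C-\tilde C|\le\delta$ on $[0,V_0]$ and $\delta$ is small, then*

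$$
|W(x_0)-\tilde W(x_0)|\le c\,[\ln(1/\delta)]^{-1/10}, \tag{22}
$$

*where $c$ depends only on the fixed quantities.*

To prove this, note that Eqs. (16) and (18) are uniform over this class, with $\eta\le c\lambda^{-1/4}$, because Eq. (12) is uniform. Put $d=\rho(0)-\tilde\rho(0)$ and

$$
F=\Xi\tilde\Xi\,(\rho-\tilde\rho-d)=-V\,\Xi\tilde\Xi\,(C-\tilde C).
$$

By Eq. (4) and $u\ge0$, the entire function $F$ is uniformly bounded on $\mathrm{Re}\,V\ge-1$. On $[0,V_0]$ its modulus is at most $c\delta$.

Slit the half-plane along this interval. Outside a fixed contour around the slit, the maximum principle bounds the harmonic measure of the slit from below by $c\ln|1+2/V|$. At $V=i\lambda$ with $\lambda\ge1$, this is at least $c/\lambda^2$. The two-constants theorem then gives $|F(i\lambda)|\le c\,\delta^{c/\lambda^2}$.

Choose $\lambda=[\epsilon\ln(1/\delta)]^{2/5}$ with a sufficiently small fixed $\epsilon$. Since $\Xi$ and $\tilde\Xi$ tend to one, at both $V=i\lambda$ and $V=4i\lambda$ we have

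$$
|\rho-\tilde\rho-d|\le c\,e^{-2\beta\sqrt\lambda\,\mathrm{Re}\,\kappa}.
$$

At $4i\lambda$, Eq. (19) gives the same bound for $\rho$ and $\tilde\rho$ separately. It therefore holds for $d$, and hence for $\rho(i\lambda)-\tilde\rho(i\lambda)$. Inserting Eq. (19) at $i\lambda$ yields $|e^{-\beta W(x_0)}-e^{-\beta\tilde W(x_0)}|\le c\lambda^{-1/4}$, which proves Eq. (22).

The logarithm cannot be avoided, even if the whole scan is used. We adapt Mandache's counting idea [15]. Fix $D$ and $w$, and regard $C$ as a function of four variables in a compact box: $V$, $s$ and the two tip coordinates. Since $p$ is real analytic between the plates, Eq. (4) makes $\Xi$ and $\Xi\rho$ holomorphic and bounded in a complex neighborhood of the box, uniformly in $W$. As $\Xi\ge1$ at real points, Cauchy's estimates give the same for $C$ in a smaller fixed neighborhood. Its $n^4$ Chebyshev coefficients of degree below $n$ in each variable thus determine it to within $ce^{-cn}$.

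Place $n^4+1$ disjoint tent functions $T_j$ in a ball whose closure lies in $D$, with radii and heights of order $n^{-4/3}$ and slopes at most $M$. Consider $W=M/2+\sum_j\alpha_jT_j$ with $\max_j|\alpha_j|=1$. The $n^4$ real coefficients depend continuously on $\alpha$. By the Borsuk-Ulam theorem they coincide for some pair $\alpha$, $-\alpha$.

All C-V curves of these two conductors agree to within $\delta=ce^{-cn}$, while their potentials differ somewhere by at least $c[\ln(1/\delta)]^{-4/3}$. No reconstruction from these data can therefore have a uniform error bounded by a power of $\delta$. We have not determined the best exponent of the logarithm.

To summarize, we have derived the exact large-imaginary-bias form of the C-V curve of an interacting conductor and inverted it point by point. This establishes the QSCM proposed in Ref. [2] in three dimensions, without the Hartree, rigid-shift or local-response approximations. The result assumes nonzero temperature, a single parabolic band, ideal electrodes and weak contact to the reservoir. It does not treat the continuum broadening produced by infinite leads. The error bounds show that the reconstruction converges as the noise vanishes, and that fine detail requires very precise data for any inversion method.
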